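\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Unbounded Chern numbers in a fixed birational class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the unboundedness theorem of Schreieder and Tasin holds on a single smooth manifold and inside a prescribed birational class of product type, where the Chern numbers are Zariski dense in an affine space of dimension $p(n-1)-\lfloor (n+1)/2\rfloor$. We prove that their theorem also holds for toric varieties. For towers of projective bundles and blow-ups in codimension at least three, we determine all bounded linear combinations of Chern numbers.
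\end{abstract}

\maketitle

\section{Introduction}

Diffeomorphic smooth complex projective varieties need not have the same Chern numbers. Answering a question of Hirzebruch, Kotschick \cite{Kot12} proved that the only linear combinations which are oriented diffeomorphism invariants are those of the Euler and Pontryagin numbers. He also asked \cite{Kot08} which combinations are \emph{bounded}, in the sense that they take finitely many values on the algebraic structures of any given smooth manifold. The Pontryagin numbers and the Euler characteristics $\chi^p=\chi(X,\Omega^p_X)$ have this property. Further positive results for threefolds are in \cite{CT18,ST19}.

The first unbounded examples are due to Schreieder and Tasin \cite{ST16}. They showed that in dimension $n\geq4$ the only bounded Chern numbers $c_{\mathfrak m}$ are
\begin{equation}\label{eq:list}
c_n,\qquad c_1c_{n-1},\qquad\text{and, if $n=4$,}\quad c_2^2 .
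\end{equation}
They also proved that every bounded linear combination lies in a certain space $\mathcal B_n$. By Lemma \ref{lem:B} below, $\mathcal B_n$ is spanned by the $\chi^p$ and the monomials of degree $n$ in the components $\ch_2,\dots,\ch_n$ of the Chern character. Their varieties are projective bundles over the product of a Dolgachev surface and a curve. These are uniruled, their birational type varies, and in each family the Chern numbers move along a line.

We show that all directions in question occur independently on one manifold, and that the birational type can be fixed in advance. Let $p(n)$ be the number of partitions of $n$.

\begin{theorem}\label{thm:main}
Let $n\geq4$, let $S$ be a simply connected smooth projective surface and let $V$ be any smooth projective variety of dimension $n-2$. There is a set $\mathcal X$ of smooth projective varieties with the following properties.
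\begin{enumerate}
\item Every $X\in\mathcal X$ has a birational morphism to $S\times V$.
\item Any two members of $\mathcal X$ are orientation-preservingly diffeomorphic.
\item The vectors of Chern numbers of the members of $\mathcal X$ are Zariski dense in an affine subspace of $\C^{p(n)}$ of dimension $p(n-1)-\lfloor\frac{n+1}2\rfloor$. A linear combination of Chern numbers is constant on this subspace if and only if it belongs to $\mathcal B_n$.
\end{enumerate}
\end{theorem}

Thus the Chern numbers of these diffeomorphic and birational varieties satisfy no polynomial relations, except for those which follow from the constancy of the elements of $\mathcal B_n$. Since $S\times V$ can have any Kodaira dimension, we get the following strengthening of \cite[Thm.\ 1]{ST16}.

\begin{corollary}\label{cor:birational}
On the smooth projective varieties birational to $S\times V$, the bounded Chern numbers $c_{\mathfrak m}$ are exactly those in \eqref{eq:list}, and every bounded linear combination lies in $\mathcal B_n$. For $n=4$, the bounded linear combinations are exactly those of the $\chi^p$ and the Pontryagin numbers.
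\end{corollary}

Kotschick \cite{Kot08} observed that all Chern numbers of fourfolds with ample canonical class are bounded, and the introduction of \cite{ST16} raises the possibility that this extends to all fourfolds of general type. By Corollary \ref{cor:birational}, it fails already for the smooth models of one fourfold with ample canonical class.

Our second result concerns toric varieties, whose topological classification has been much studied; see \cite{FGIL26} for recent non-rigidity results.

\begin{theorem}\label{thm:toric}
Let $n\geq4$ and let $f\notin\mathcal B_n$ be a rational linear combination of Chern numbers. There is a family of orientation-preservingly diffeomorphic smooth projective toric $n$-folds on which $f$ is bounded neither from above nor from below.
\end{theorem}

Finally, we prove a converse. Call a smooth projective variety $X$ a \emph{tower} if there is a sequence of smooth projective varieties
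\[
X=X_m\longrightarrow X_{m-1}\longrightarrow\cdots\longrightarrow X_0
\]
in which each arrow is the projectivization of a vector bundle or the blow-up of a smooth subvariety of codimension at least three, and $\ch_i(T_{X_0})=0$ in rational cohomology for all odd $i\geq3$. For instance, $X_0$ may be any product of curves, surfaces, abelian varieties and holomorphic symplectic varieties. The bundles and the centres are otherwise arbitrary. The projective varieties constructed in \cite{Kot12} and \cite{ST16} are towers. For this class, Kotschick's question has a complete answer in every dimension.

\begin{theorem}\label{thm:towers}
A rational linear combination of Chern numbers is bounded on $n$-dimensional towers if and only if it belongs to $\mathcal B_n$.
\end{theorem}

We do not settle Kotschick's question for arbitrary projective varieties of dimension $n\geq5$, where $\mathcal B_n$ is larger than the span of the $\chi^p$ and the Pontryagin numbers. Theorem \ref{thm:towers} shows that towers cannot narrow this gap.

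The idea behind Theorem \ref{thm:main} is to blow up a subvariety of a birational model of $V$ which moves with a point of $S$. The motion is prescribed by pencils on $S$. In Section \ref{sec:pencils} we use Cremona transformations to find pencils which are topologically alike, but whose genera vary independently. Section \ref{sec:blowups} computes the effect on Chern numbers and provides enough subvarieties. The passage from h-cobordisms of surfaces to diffeomorphisms of fibre bundles is taken from \cite{Kot08,Kot12,ST16}.

\section{Pencils on simply connected surfaces}\label{sec:pencils}

For a smooth projective surface $T$ and a morphism $\psi:T\to\PP^1$, put
\[
u(\psi):=c_1(T)\cdot\psi^*[\pt].
\]
This is the Euler number of a general fibre.

\begin{proposition}\label{prop:pencils}
Let $S$ be a simply connected smooth projective surface and let $N\geq1$. There are a blow-up $T$ of $S$ in finitely many points and a set $\Psi$ of morphisms $\psi=(\psi_1,\dots,\psi_N):T\to(\PP^1)^N$ with the following properties.
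\begin{enumerate}
\item The vectors $(u(\psi_1),\dots,u(\psi_N))$, for $\psi\in\Psi$, are Zariski dense in $\C^N$.
\item For $\psi,\psi'\in\Psi$ there are an oriented smooth h-cobordism $C$ from $T$ to $T$ and a smooth map $C\to(\PP^1)^N$ which restricts to $\psi$ and $\psi'$ on the two ends.
\end{enumerate}
\end{proposition}

We need three known results. Let $R$ be the blow-up of $\PP^2$ in $m\geq10$ very general points, with line class $H$, exceptional classes $E_1,\dots,E_m$ and canonical class $K$. Let $W$ be the group of isometries of $H^2(R,\Z)$ generated by the reflections in $H-E_1-E_2-E_3$ and in the $E_i-E_{i+1}$. It fixes $K$.

\begin{itemize}
\item[(a)] For every $w\in W$, the classes $wH,wE_1,\dots,wE_m$ are the line class and the exceptional classes of a birational morphism $R\to\PP^2$, see \cite{Nag60,DO88}. In particular, $w(H-E_j)$ is the fibre class of a morphism $R\to\PP^1$.
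\item[(b)] An irreducible Coxeter group whose Tits form is nondegenerate and indefinite is Zariski dense in the orthogonal group of that form \cite{BH04}. This applies to the action of $W$ on $K^\perp$, which has signature $(1,m-1)$.
\item[(c)] Every isometry between the intersection forms of two closed simply connected oriented smooth $4$-manifolds is induced by a smooth h-cobordism \cite{Wal64}; see also \cite{Kre01}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:pencils}]
Choose a finite morphism $S\to\PP^2$ of degree $e\geq2$. Take $m\geq\max(10,N+2)$, and choose the $m$ points outside the branch curve. Then $T:=S\times_{\PP^2}R$ is the blow-up of $S$ in $em$ points. The projection $\pi:T\to R$ satisfies
\[
\pi_*K_T=eK+\rho H
\]
for some $\rho>0$, because its ramification divisor is nonzero and misses the exceptional curves.

Put $\phi_j:=H-E_j$. By (a), each $w\in W$ gives a morphism $\psi^w:T\to(\PP^1)^N$ with $(\psi^w_j)^*[\pt]=\pi^*(w\phi_j)$. By the projection formula,
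\begin{equation}\label{eq:u}
u(\psi^w_j)=2e-\rho\,(w^{-1}H\cdot\phi_j).
\end{equation}

Extend $w$ to an isometry $\tilde w$ of $H^2(T,\Q)$ by letting it act trivially on the orthogonal complement of $\pi^*H^2(R,\Q)$. The sum of $\pi^*H^2(R,\Z)$ and its orthogonal complement in $H^2(T,\Z)$ is a $W$-invariant lattice of finite index in $H^2(T,\Z)$. It has only finitely many overlattices of that index. Hence
\[
W':=\{w\in W\mid \tilde w\,H^2(T,\Z)=H^2(T,\Z)\}
\]
has finite index in $W$.

We claim that the vectors \eqref{eq:u} with $w\in W'$ are Zariski dense in $\C^N$. By (b), the Zariski closure of $W'$ contains $SO(K^\perp\otimes\C)$. The projection of $H$ to $K^\perp$ has square $1+9/(m-9)\neq0$. So the orbit $W'H$ is Zariski dense in the quadric
\[
Q=\{x\in H^2(R,\C)\mid x\cdot K=-3,\ x^2=1\}.
\]
The map $Q\to\C^N$ given by $x\mapsto(x\cdot\phi_j)_{j\leq N}$ is surjective. Indeed, for $x=\sum_{j\leq N+2}a_jE_j$ we have $x\cdot\phi_j=a_j$. Once $a_1,\dots,a_N$ are given, the condition $x\in Q$ prescribes the sum and the sum of the squares of $a_{N+1}$ and $a_{N+2}$, and this can be solved over $\C$. The claim follows.

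For $w\in W'$, use (c) to choose an h-cobordism $C_w$ from $T$ to $T$ such that a class which restricts to $x$ on the first end restricts to $\tilde wx$ on the second. Extend $\psi^w$ from the second end to $C_w$, and let $\bar\psi^w$ be the restriction to the first end. Then
\[
(\bar\psi^w_j)^*[\pt]=\pi^*\phi_j
\]
does not depend on $w$. Since $H^3(T,\pi_3(S^2))=0$ and $H^4(T,\pi_4(S^2))=\Z/2$, at most two homotopy classes of maps $T\to S^2$ pull $[\pt]$ back to a given class. The homotopy class of $\bar\psi^w$ therefore divides $W'$ into at most $2^N$ subsets. For one of them, say $W''$, the vectors \eqref{eq:u} are still Zariski dense.

Put $\Psi:=\{\psi^w\mid w\in W''\}$. Then (1) holds. For (2), join the first ends of $C_w$ and $C_{w'}$ by a cylinder carrying a homotopy between $\bar\psi^w$ and $\bar\psi^{w'}$, and smooth the resulting map relative to the boundary.
\end{proof}

\section{Chern numbers of blow-ups}\label{sec:blowups}

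Let $\Omega_*$ be the rational complex cobordism ring, graded by complex dimension. The Chern numbers form a basis of the dual of $\Omega_n$. So do the monomials of degree $n$ in the classes $s_i:=i!\ch_i$. The number $s_n$ vanishes on decomposable elements of $\Omega_n$, and any sequence $\beta_j\in\Omega_j$ with $s_j(\beta_j)\neq0$ generates $\Omega_*$ freely as a $\Q$-algebra \cite{Sto68}. In particular, products of projective spaces span $\Omega_*$.

Let $\mathcal H\subseteq\Omega_*$ be the homogeneous ideal on which the genus $\chi_y=\sum\chi^py^p$ vanishes. In each degree, the monomials in $[\PP^1]$ and $[\PP^2]$ have linearly independent $\chi_y$-genera. Hence, as in \cite{Kot12},
\begin{equation}\label{eq:generators}
\mathcal H=(\beta_3,\beta_4,\dots)\quad\text{whenever $\beta_j\in\mathcal H_j$ and $s_j(\beta_j)\neq0$ for all $j\geq3$.}
\end{equation}
Put $\alpha:=[\PP^1]$ and $\mathcal I:=\alpha\mathcal H$. This is the ideal introduced in \cite[Sec.\ 6]{ST16}, and
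\begin{equation}\label{eq:dim}
\dim\mathcal I_n=\dim\mathcal H_{n-1}=p(n-1)-\left\lfloor\frac{n+1}2\right\rfloor .
\end{equation}
We define $\mathcal B_n$ to be the annihilator of $\mathcal I_n$.

\begin{lemma}\label{lem:B}
The space $\mathcal B_n$ is spanned by the $\chi^p$ and the monomials of degree $n$ in $s_2,\dots,s_n$.
\end{lemma}

\begin{proof}
The $p(n)-p(n-1)$ monomials in question vanish on all products $\PP^1\times Y$. For dimension reasons they span the annihilator of $\alpha\Omega_{n-1}$. The $\chi^p$ span the annihilator of $\mathcal H_n$. By \eqref{eq:generators}, $\mathcal I=(\alpha)\cap\mathcal H$.
\end{proof}

We write $\PP(U)$ for the bundle of lines in a vector bundle $U$.

\begin{lemma}\label{lem:milnor}
Let $U$ be a vector bundle of rank $r\geq2$ on a smooth projective variety $Z$.
\begin{enumerate}
\item If $Z$ is a curve, then $s_r(\PP(U))=0$.
\item If $Z$ is a surface, then $s_{r+1}(\PP(U))=\frac{r+2}2\int_Z\bigl(r\,s_2(U)-c_1(U)^2\bigr)$.
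\item If $U=L\oplus\OO$ has rank two and $\dim Z=d$, then
$s_{d+1}(\PP(U))=(1+(-1)^d)\int_Zc_1(L)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i$ be the Chern roots of $U$ and let $\xi=c_1(\OO(1))$, so that $\prod(\xi+x_i)=0$. We have to integrate $\sum(\xi+x_i)^k$, where $k=\dim\PP(U)$.

In (1) and (2) we may twist $U$ by a rational class and assume $c_1(U)=0$. In (1) we then have $\xi^r=0$, and the claim follows. In (2) we have $\xi^{r+1}=\frac12s_2(U)\xi^{r-1}$, and the integral equals $\bigl(\frac r2+\binom{r+1}2\bigr)\int_Zs_2(U)$, as claimed.

In (3), put $l=c_1(L)$. The relation $\xi(\xi+l)=0$ gives $\xi^{d+1}=\xi(-l)^d$ and $(\xi+l)^{d+1}=(\xi+l)l^d$.
\end{proof}

Let $\mathcal N$ be a vector bundle of rank $c\geq2$ on $Z$. Put $E:=\PP(\mathcal N)$ and
\[
b(Z,\mathcal N):=[\PP(\OO_E(-1)\oplus\OO_E)]-[\PP(\mathcal N\oplus\OO_Z)]\in\Omega_{\dim Z+c}.
\]
If $Z\subseteq X$ has normal bundle $\mathcal N$, the double point relation \cite{LP09} for the deformation to the normal cone gives
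\begin{equation}\label{eq:blowup}
[\operatorname{Bl}_ZX]=[X]+b(Z,\mathcal N).
\end{equation}
The Chern numbers of $b(Z,\mathcal N)$ are integrals over $Z$ of universal polynomials in the Chern classes of $Z$ and $\mathcal N$. Since $\chi_y$ is multiplicative in projective bundles, $\chi_y(b(Z,\mathcal N))$ is the product of $\chi_y(Z)$ and a polynomial which depends only on $c$.

For a line bundle $L$ on $Z$ and an integer $c\geq2$, consider the bundle
\[
\mathcal N_L:=\bigl(\OO_Z\boxtimes\OO(2)\bigr)\oplus\bigl(L^{-1}\boxtimes\OO(-3)\bigr)^{\oplus(c-1)}
\]
on $Z\times\PP^1$, and let $\mathcal N_L^0$ be its restriction to $Z\times\pt$. We define
\[
\eta(Z,L,c):=b(Z\times\PP^1,\mathcal N_L)-\alpha\cdot b(Z,\mathcal N_L^0).
\]
By the remark on $\chi_y$, this class lies in $\mathcal H_{\dim Z+c+1}$.

\begin{lemma}\label{lem:variation}
For every morphism $\psi:T\to\PP^1$ from a smooth projective surface,
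\[
b\bigl(Z\times T,(\id\times\psi)^*\mathcal N_L\bigr)=[T]\cdot b(Z,\mathcal N^0_L)+\frac{u(\psi)}2\,\alpha\cdot\eta(Z,L,c).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\psi^*[\pt]$. For fixed $Z$, $L$ and $c$, the left hand side is a linear function of the four numbers $c_1^2(T)$, $c_2(T)$, $c_1(T)\lambda=u(\psi)$ and $\lambda^2=0$. Its value for a constant map is $[T]\cdot b(Z,\mathcal N_L^0)$. To find the coefficient of $u(\psi)$, compare a projection $\PP^1\times\PP^1\to\PP^1$, which has $u=2$, with a constant map. The difference is $\alpha\cdot\eta(Z,L,c)$.
\end{proof}

\begin{lemma}\label{lem:span}
For $d\geq2$, the space $\mathcal H_{d+1}$ is spanned by the classes $\eta(Z,L,c)$, where $Z$ is a point or a product of projective spaces, $L$ is ample, $c\geq2$ and $\dim Z+c=d$.
\end{lemma}

\begin{proof}
For fixed $Z$ and $c$, the class $\eta(Z,L,c)$ is a polynomial function of $c_1(L)$. Ample classes are Zariski dense in $H^2(Z,\C)$, so the span does not change if we allow all line bundles $L$. If $L$ is pulled back from the second factor of $Z_0\times Z_1$, then
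\[
\eta(Z_0\times Z_1,L,c)=[Z_0]\cdot\eta(Z_1,L,c).
\]
Hence the spans in all degrees together form an ideal. By \eqref{eq:generators}, it suffices to find, for each $j\geq3$, one such class of degree $j$ on which $s_j$ is nonzero. The decomposable term $\alpha\cdot b(Z,\mathcal N^0_L)$ does not contribute to $s_j$.

Let $j$ be odd. Take $Z=\pt$ and $c=j-1$. Then $\mathcal N_L$ has degree $8-3j$ on $\PP^1$, and items (1) and (3) of Lemma \ref{lem:milnor} give
\[
s_j(\eta)=2\int_Ec_1(\OO_E(1))^{j-1}=-2(8-3j)\neq0 .
\]

Let $j$ be even. Take $Z=\PP^1$, $L=\OO(1)$ and $c=j-2$. Then $\mathcal N_L=\OO(0,2)\oplus\OO(-1,-3)^{\oplus(c-1)}$, so that
\[
\int s_2(\mathcal N_L)=6(c-1)\quad\text{and}\quad\int c_1(\mathcal N_L)^2=2(c-1)(3c-5).
\]
Items (2) and (3) of Lemma \ref{lem:milnor} give
\[
s_j(\eta)=-\frac{c+3}2\,(c-1)\bigl(6(c+1)-2(3c-5)\bigr)=-8(c+3)(c-1)\neq0 .\qedhere
\]
\end{proof}

The next lemma places all the subvarieties that we need in one birational model of $V$.

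\begin{lemma}\label{lem:model}
Let $V$ be a smooth projective variety of dimension $d\geq2$, and let $(Z_j,L_j,c_j)$, $1\leq j\leq N$, be triples as in Lemma \ref{lem:span}. There is a birational morphism $V'\to V$ from a smooth projective variety which contains pairwise disjoint subvarieties $Y_j\simeq Z_j\times\PP^1$ with normal bundles $(L_j^{-1}\boxtimes\OO(-3))^{\oplus(c_j-1)}$.
\end{lemma}

\begin{proof}
Fix $j$ and omit it from the notation. The variety $Y=Z\times\PP^1$ is a product of projective spaces of dimension $k=d-c+1$, and $A=L\boxtimes\OO(3)$ is ample. There are monomials $t_0,\dots,t_k\in H^0(Y,A)$ such that $t_1/t_0,\dots,t_k/t_0$ are the coordinates of a standard affine chart. Let $U$ be the total space of $(A^{-1})^{\oplus(c-1)}$, with tautological sections $w_1,\dots,w_{c-1}$. The $d$ functions
\[
t_0w_1,\ t_1w_1,\ \dots,\ t_kw_1,\qquad t_0w_2,\ \dots,\ t_0w_{c-1}
\]
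define a birational morphism $U\to\mathbb A^d$ which contracts the zero section $Y$ to the origin. By resolution of singularities, it extends to a morphism $P\to\PP^d$ on a smooth projective compactification $P$ of $U$.

We thus have birational morphisms $P_j\to\PP^d$ which contract $Y_j\subseteq P_j$ to a point $o_j$, and $Y_j$ has the required normal bundle in $P_j$. Choose a finite morphism $V\to\PP^d$, and compose each $P_j\to\PP^d$ with a general automorphism of $\PP^d$. Then the $o_j$ are distinct. Moreover, $o_j$ has a Zariski open neighbourhood over which $V$ is \'etale and all $P_i$ with $i\neq j$ map isomorphically.

Let $V_1$ be the unique irreducible component of
\[
V\times_{\PP^d}P_1\times_{\PP^d}\cdots\times_{\PP^d}P_N
\]
which dominates $\PP^d$. It maps birationally to $V$. Over the above neighbourhood of $o_j$, the fibre product is \'etale over $P_j$. So it is smooth there and agrees with $V_1$. A point of $V$ over $o_j$ gives a copy of $Y_j$ in the smooth locus of $V_1$, with the same normal bundle as in $P_j$. We let $V'$ be a projective resolution of $V_1$ which is an isomorphism over the smooth locus.
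\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $d=n-2$. By Lemma \ref{lem:span}, we can choose triples $(Z_j,L_j,c_j)$, $1\leq j\leq N$, such that the classes $\eta_j:=\eta(Z_j,L_j,c_j)$ form a basis of $\mathcal H_{n-1}$. Let $Z_j\times\PP^1\subseteq V'$ be as in Lemma \ref{lem:model}. The subvarieties
\[
\Gamma_j:=\bigl\{\bigl((z,t_j),(t_1,\dots,t_N)\bigr)\bigm| z\in Z_j,\ t_i\in\PP^1\bigr\}\subseteq V'\times(\PP^1)^N
\]
are pairwise disjoint and smooth over $(\PP^1)^N$. Let $\mathcal V$ be the blow-up of $V'\times(\PP^1)^N$ along their union. The morphism $\mathcal V\to(\PP^1)^N$ is smooth and projective, and hence a differentiable fibre bundle.

Let $T$ and $\Psi$ be as in Proposition \ref{prop:pencils}. For $\psi\in\Psi$ we define
\[
X_\psi:=\mathcal V\times_{(\PP^1)^N,\,\psi}T .
\]
This is the blow-up of $V'\times T$ along the $N$ disjoint subvarieties
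\begin{equation}\label{eq:centres}
Z_j\times T\hookrightarrow V'\times T,\qquad(z,t)\mapsto\bigl((z,\psi_j(t)),t\bigr).
\end{equation}

\begin{proposition}\label{prop:main}
The oriented diffeomorphism type of $X_\psi$ does not depend on $\psi\in\Psi$. There is a class $\epsilon\in\Omega_n$ such that, for all $\psi\in\Psi$,
\begin{equation}\label{eq:class}
[X_\psi]=\epsilon+\frac12\sum_{j=1}^Nu(\psi_j)\,\alpha\eta_j .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi,\psi'\in\Psi$, and let $C\to(\PP^1)^N$ be as in Proposition \ref{prop:pencils}(2). The pullback $\mathcal V_C$ of the bundle $\mathcal V$ to $C$ is an oriented h-cobordism of dimension $2n+1$ between $X_\psi$ and $X_{\psi'}$.

Its Whitehead torsion vanishes, whatever the fundamental group of $V$ is. Indeed, $T$ is simply connected, so $T\hookrightarrow C$ is a simple homotopy equivalence, that is, up to homotopy a sequence of elementary expansions and collapses. A bundle with compact smooth fibre is trivial over each cell, so each of these moves induces a simple homotopy equivalence of total spaces; cf.\ \cite{And72}. By the s-cobordism theorem \cite{Ker65}, $\mathcal V_C$ is a product. This proves the first assertion.

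The normal bundle of \eqref{eq:centres} is an extension of the pullback of the normal bundle of $Z_j\times\PP^1\subseteq V'$ by $\psi_j^*T_{\PP^1}$. It therefore has the same Chern classes as $(\id\times\psi_j)^*\mathcal N_{L_j}$. Now \eqref{eq:blowup} and Lemma \ref{lem:variation} give \eqref{eq:class}, with
\[
\epsilon=[T]\cdot\Bigl([V']+\sum_{j=1}^Nb(Z_j,\mathcal N^0_{L_j})\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mathcal X:=\{X_\psi\mid\psi\in\Psi\}$. The morphisms $X_\psi\to V'\times T\to V\times S$ are birational, which gives (1). Proposition \ref{prop:main} gives (2). The classes $\alpha\eta_j$ form a basis of $\mathcal I_n$. By \eqref{eq:class} and Proposition \ref{prop:pencils}(1), the classes $[X_\psi]$ are therefore Zariski dense in $\epsilon+\mathcal I_n\otimes\C$. Item (3) follows from \eqref{eq:dim} and the definition of $\mathcal B_n$.
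\end{proof}

\begin{remark}
The ambient variety $V'\times T$ and the abstract centres $Z_j\times T$ are the same for all $\psi$; only the embeddings vary. So the varieties $X_\psi$ also have isomorphic integral Hodge structures in each degree, and the same class in the Grothendieck ring of varieties.
\end{remark}

\section{Applications and toric examples}

\begin{proof}[Proof of Corollary \ref{cor:birational}]
By Theorem \ref{thm:main}, a linear combination outside $\mathcal B_n$ takes infinitely many values on $\mathcal X$. The computation in \cite[Secs.\ 4 and 6]{ST16} shows that every Chern number $c_{\mathfrak m}$ not listed in \eqref{eq:list} is nonzero on $\mathcal I_n$. The numbers in \eqref{eq:list} are linear combinations of the $\chi^p$ and the Pontryagin numbers \cite{LW90,ST16}, so they are bounded. For $n=4$, the $\chi^p$ and the Pontryagin numbers span $\mathcal B_4$ by \cite[Sec.\ 6]{ST16}.
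\end{proof}

For Theorem \ref{thm:toric} we use the projective bundles of \cite{ST16}, but replace the sequence of Dolgachev surfaces by a single toric surface with a diffeomorphism of infinite order.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
For $j\geq3$, consider the following difference of projective bundles over $\PP^1\times\PP^1$:
\[
\gamma_j:=[\PP(\OO(1,1)\oplus\OO^{\oplus(j-2)})]-[\PP(\OO(0,1)\oplus\OO^{\oplus(j-2)})]\in\mathcal H_j .
\]
By Lemma \ref{lem:milnor}(2), $s_j(\gamma_j)=(j+1)(j-2)\neq0$. Since $f$ does not vanish on $\mathcal I_n$, it follows from \eqref{eq:generators} that $f(\alpha\gamma_j[Z])\neq0$ for some $j\geq3$ and some $Z$ which is a point or a product of projective spaces.

Let $S$ be the blow-up of $\PP^1\times\PP^1$ in a torus fixed point. Let $e$ be the exceptional curve, let $e'$ be the strict transform of a ruling through that point, and put $\phi=e+e'$. Both $e$ and $e'$ are spheres of square $-1$. Complex conjugation on the corresponding summand $\overline{\C\PP}{}^2$ shows that the reflections
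\[
r_e(x)=x+2(x\cdot e)e\quad\text{and}\quad r_{e'}(x)=x+2(x\cdot e')e'
\]
are induced by orientation-preserving diffeomorphisms of $S$. The composition $r_{e'}r_e$ fixes $\phi$ and sends $e$ to $e-2\phi$. So the line bundles $L_k$ with $c_1(L_k)=e+2k\phi$, $k\in\Z$, are topologically pullbacks of each other under such diffeomorphisms. Therefore the smooth projective toric $n$-folds
\[
X_k:=\PP\bigl((L_k\boxtimes\OO(1))\oplus\OO_{S\times\PP^1}^{\oplus(j-2)}\bigr)\times Z
\]
are orientation-preservingly diffeomorphic.

As in Lemma \ref{lem:variation}, the class $[X_k]$ is a linear function of $c_1^2(S)$, $c_2(S)$, $c_1(S)\cdot c_1(L_k)=1+4k$ and $c_1(L_k)^2=-1$. Replacing $(S,L_k)$ by $(\PP^1\times\PP^1,\OO(0,1))$ and by $(\PP^1\times\PP^1,\OO)$ shows that the coefficient of the third number is $\frac12\alpha\gamma_j[Z]$. Hence
\[
f(X_k)=f(X_0)+2k\,f(\alpha\gamma_j[Z])\quad\text{for all }k\in\Z .\qedhere
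\]
\end{proof}

\section{Bounded linear combinations on towers}

In this section we prove Theorem \ref{thm:towers}. The point is that the cohomology ring remembers each step of a tower up to finite ambiguity. For projective bundles this rests on Blanchard's argument with the hard Lefschetz theorem \cite{Bla56}. For blow-ups we use the weight filtration of a class pulled back from the base, as in \cite{dCM05}; finiteness results of a similar kind for threefolds are in \cite{CT18}.

\begin{proposition}\label{prop:rigid}
Let $M$ be a closed smooth manifold of dimension $2n$ and put $R=H^*(M,\C)$. Consider all smooth projective varieties $X$ with underlying manifold $M$, and all morphisms $\pi:X\to Y$ to smooth projective varieties which are
\begin{enumerate}
\item the projectivization of a vector bundle of rank $r\geq2$, or
\item the blow-up of a smooth connected subvariety of codimension $c\geq3$.
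\end{enumerate}
There are only finitely many possibilities for the subalgebra $A=\pi^*H^*(Y,\C)$ of $R$ and for the class $\ch(T_X)-\pi^*\ch(T_Y)\in R$.
\end{proposition}

\begin{proof}
We may fix $r$, respectively $c$. Let $\Lambda\subseteq R^2$ be the image of $H^2(M,\Z)$. In both cases we use that a scheme of finite type over $\C$ has only finitely many points with zero tangent space.

\emph{Case (1).} Let $X=\PP(U)$ and $\xi=c_1(\OO(1))$, so that $R=\bigoplus_{j=0}^{r-1}A\xi^j$. The graded subalgebras of $R$ form a closed subscheme of a finite union of products of Grassmannians. Its tangent space at $A$ consists of the derivations $A\to R/A$ of degree zero. The component of such a derivation along $A\xi^j$, $j\geq1$, is a derivation $\partial:A\to A$ of degree $-2j$.

We claim that $\partial=0$. Let $x$ be an ample class on $Y$ and put $m=\dim Y$. Then $\partial x$ is a scalar, and $0=\partial(x^{m+1})=(m+1)x^m\partial x$, so $\partial x=0$. Let $a\in A^k$ be primitive. From $x^{m-k+1}a=0$ we get $x^{m-k+1}\partial a=0$. Multiplication by $x^{m-k+2j}$ is injective on $A^{k-2j}$, so $\partial a=0$. The claim follows from the Lefschetz decomposition.

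Thus there are finitely many possibilities for $A$. Given $A$, the class $\xi$ generates $\Lambda/(\Lambda\cap A)\simeq\Z$. So it is determined up to sign and up to adding an element of $A^2$. The pair $(A,\xi)$ determines the Chern classes of $U$ through the relation $\sum c_i(U)\xi^{r-i}=0$, and hence it determines
\[
\ch(T_X)-\pi^*\ch(T_Y)=\ch(U)e^\xi-1 .
\]
Adding an element of $A^2$ to $\xi$ subtracts that element from the Chern roots of $U$, and leaves this expression unchanged. This settles case (1).

\emph{Case (2).} Let $Z\subseteq Y$ be the centre and $\mathcal N$ its normal bundle, and put $B=H^*(Z,\C)$. Let $E\in\Lambda$ be the class of the exceptional divisor. For $z\in B$ and $j\geq1$, we write $zE^j$ for the product of $E^{j-1}$ with the class obtained by pulling $z$ back to the exceptional divisor and pushing it forward to $X$. Then
\begin{equation}\label{eq:decomposition}
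R=A\oplus BE\oplus\dots\oplus BE^{c-1},
\end{equation}
and $z\mapsto zE^j$ is injective for $1\leq j\leq c-1$. The products are given by $a\cdot zE^j=(a|_Zz)E^j$ and $zE^i\cdot z'E^j=(zz')E^{i+j}$, together with the relation
\begin{equation}\label{eq:relation}
(-E)^c+c_1(\mathcal N)(-E)^{c-1}+\dots+c_{c-1}(\mathcal N)(-E)+[Z]=0 .
\end{equation}
Call $x\in A^2$ \emph{general} if it satisfies the hard Lefschetz theorem on both $Y$ and $Z$. The general classes form a nonempty Zariski open subset of $A^2$.

We first show that there are finitely many possibilities for $(A^2,E)$. Put $q=n-c+1$. Consider the scheme of pairs $(P,\ell)$, where $P\subseteq R^2$ is a hyperplane and $\ell$ is a complementary line such that $x^q\ell=0$ for all $x\in P$. It contains the point $(A^2,\C E)$. A tangent vector at this point is given by $x\mapsto x+\varepsilon\lambda(x)E$ and $E\mapsto E+\varepsilon D$, where $\lambda$ is a linear form on $A^2$ and $D\in A^2$, subject to
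\[
x^qD+q\,\lambda(x)\,x^{q-1}E^2=0\quad\text{for all }x\in A^2 .
\]
Since $c\geq3$, the two terms lie in different summands of \eqref{eq:decomposition}, so both vanish. Let $x$ be general. Then $x^{q-1}|_Z\neq0$, whence $\lambda(x)=0$. Moreover, $q\leq n-2$, so $x^qD=0$ implies $D=0$. Thus the tangent space is zero. Finally, $E$ is a primitive vector of $\Lambda$, so the line $\C E$ determines it up to sign.

It remains to show that $(A^2,E)$ determines $A$ and the class in question. For $x\in A^2$, let $F(x)\subseteq R$ be the $\C[x]$-submodule generated by the spaces
\[
\ker\bigl(x^{\,n-c+3-k}:R^k\to R\bigr),\qquad 0\leq k\leq n-c+2 .
\]
Let $x$ be general. Then $x^{n-k}$ is injective on $A^k$, and $x^{n-c-k+2j}$ is injective on $B^{k-2j}E^j$ for $1\leq j\leq c-1$. Since $c\geq3$, the above kernel has no component in $A$ and none in $BE^j$ for $j\geq2$. It therefore consists of the classes $zE$ with $z\in B^{k-2}$ primitive. Hence $F(x)=BE$. Two nonempty Zariski open subsets of $A^2$ meet, so $BE$ is determined by $A^2$.

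Multiplication by $E$ now determines all $BE^j$. The subalgebra $A$ is determined as the orthogonal complement of $BE\oplus\dots\oplus BE^{c-1}$ under Poincar\'e duality. Identify $B$ with $BE$. The formula $zE\cdot z'E=(zz')E^2$ determines the product of $B$, again because $c\geq3$. The formula $a\cdot E=(a|_Z)E$ determines the restriction $A\to B$. Relation \eqref{eq:relation} determines $c_1(\mathcal N),\dots,c_{c-1}(\mathcal N)$ and $[Z]$, and hence also $c_c(\mathcal N)=[Z]|_Z$.

The cokernel of $T_X\to\pi^*T_Y$ is the pushforward of the universal quotient bundle on $\PP(\mathcal N)$, see \cite[Lem.\ 15.4]{Ful98}. By Grothendieck--Riemann--Roch,
\[
\ch(T_X)-\pi^*\ch(T_Y)=-\bigl(\ch(\mathcal N)-e^E\bigr)\bigl(1-e^{-E}\bigr).
\]
The right hand side is determined by the data recovered above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:towers}]
The varieties $X_k$ in the proof of Theorem \ref{thm:toric} are iterated projective bundles over a surface, and so they are towers. Hence a linear combination which is bounded on towers lies in $\mathcal B_n$. For $n\leq3$ this holds trivially, since $\mathcal I_n=0$.

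Conversely, fix a closed manifold $M$, and let $X=X_m\to\dots\to X_0$ be a tower with underlying manifold $M$. We may assume that all centres are connected and all bundles have rank at least two, so that $m\leq b_2(M)$. The proof of Proposition \ref{prop:rigid} uses only the graded algebra $R$ and the lattice $\Lambda$. The corresponding data for $X_{m-1}$ are $A$ and $\Lambda\cap A$. We can therefore apply the proposition to each step in turn. It follows that
\[
\ch(T_X)-\ch(T_{X_0})\in H^*(M,\Q)
\]
lies in a finite set which depends only on $M$; here the second term is pulled back to $X$.

For odd $i\geq3$, the component of degree $2i$ of this class is $\ch_i(T_X)$. For even $i$, the class $\ch_i(T_X)$ is a polynomial in the Pontryagin classes of $M$. So each of the classes $s_2(X),\dots,s_n(X)$ has finitely many possible values. As $M$ has only two orientations, the same holds for the integral of any monomial in these classes. The numbers $\chi^p$ are bounded by the sum of the Betti numbers of $M$. By Lemma \ref{lem:B}, every element of $\mathcal B_n$ is bounded on towers.
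\end{proof}

\end{document}
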